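# Exponential asymptotics of Hermitian Yang–Mills metrics on collapsing Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Calabi–Yau manifold be fibred by complex tori over a curve, with arbitrary singular fibres, and let the fibres collapse. We describe, up to exponentially small errors, the Hermitian Yang–Mills metrics on any bundle whose restriction to the general fibre is a sum of distinct flat line bundles. For a smooth spectral curve, of any degree and with any ramification, the whole family converges exponentially to a canonical limit. Exponential estimates were previously known for rank two bundles on a flat product of two elliptic curves. On elliptic K3 surfaces, convergence was known along subsequences and without a rate.

## 1. Introduction

### 1.1 Previous results

Fu [Fu1] asked how the Hermitian Yang–Mills (HYM) metrics of a fixed stable bundle behave when the Calabi–Yau metric approaches a large Kähler limit. The best results I know are the following.

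* **Flat products, rank two.** Fu considered a product of two elliptic curves of areas $\epsilon^{-1}$ and $\epsilon$, and a bundle given by a smooth double spectral cover. He built approximate solutions $H_{0,\epsilon}$. Assuming a $C^0$ estimate, he proved that they agree with the HYM metrics $H_{1,\epsilon}$ to all orders in $\epsilon$; see also [Fu2]. Fu and Zhang [FZ] proved the missing estimate and obtained $\|H_{0,\epsilon}^{-1}H_{1,\epsilon}-\mathrm{Id}\|_{C^\ell}\le C_\ell e^{-c_\ell/\epsilon}$. They describe this case as a model for elliptic K3 surfaces.
* **Elliptic K3 surfaces.** Datar and Jacob [DJ] proved convergence on generic fibres. Datar, Jacob and Zhang [DJZ] treated projective K3 surfaces with a section and singular fibres of types $I_1$ and $II$. They proved subsequential $W^{1,p}_{\rm loc}$ convergence, modulo gauge, away from finitely many fibres. They also allow the holomorphic structure to vary.
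* **Hitchin's equation.** For the analogous problem on a curve, exponential convergence is due to Mazzeo–Swoboda–Weiss–Witt [MSWW] in rank two. Mochizuki and Szabó [MS] proved it for all smooth spectral curves, and proved convergence for locally irreducible ones.

### 1.2 Setting

Let $X$ be a compact connected Kähler manifold of dimension $n=d+1\ge2$ with $c_1(X)_{\mathbb R}=0$. Let $f:X\to B$ be a holomorphic surjection onto a curve, whose smooth fibres are complex tori. Let $S$ be the set of critical values, and put $X_U=f^{-1}(U)$. We omit pull-backs from the notation.

Fix Kähler forms $\omega_B,\omega_X$ with $\int_{X_b}\omega_X^d=1$. Put $\hat\omega_t=\omega_B+t\omega_X$, and let $\omega_t=\hat\omega_t+i\partial\bar\partial\phi_t$ be Yau's Ricci-flat metric. Then
$$\omega_t^n=n\,a_t\,t^d\mu,\qquad a_t=\int_B\omega_B+\frac tn\int_X\omega_X^n,$$
where $\mu$ is a fixed smooth probability measure. Put $\chi=f_*\mu$. Up to scale, Fu's family is the case $\epsilon^2=t/(1+t)$.

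Let $V$ be a holomorphic bundle of rank $r$ on $X$. Throughout we assume:

**(H)** There is a finite nonempty set $Z\supset S$ such that, for $b\notin Z$, the bundle $V|_{X_b}$ is a direct sum of $r$ pairwise non-isomorphic line bundles in $\mathrm{Pic}^0(X_b)$.

Nothing is assumed about $X$ or $V$ over $Z$. Put $B^\circ=B\setminus Z$ and $X^\circ=X_{B^\circ}$.

Write $R_H=iF_H$, where $F_H$ is the Chern curvature of a metric $H$. By (H), the HYM equation is
$$R_H\wedge\omega_t^d=t^d\nu\mu\,\mathrm{Id},\qquad \nu=\frac{2\pi}r\,c_1(V)\cdot[\omega_X]^d. \tag{1.1}$$
Equivalently, $K_H:=\Lambda_{\omega_t}R_H-\nu/a_t$ vanishes.

By Grauert's theorem, $\mathcal A=f_*\mathcal End\,V$ is a locally free sheaf of commutative algebras whose fibres over $B^\circ$ are $\mathbb C^r$. We call $\Sigma=\operatorname{Spec}\mathcal A$ the **spectral curve**. Let $Y$ be its normalization and $\varphi:Y\to B$ the projection. The map $\varphi$ is unramified on $Y^\circ=\varphi^{-1}(B^\circ)$.

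Over a disc in $B^\circ$, the primitive idempotents $e_1,\dots,e_r$ of $\mathcal A$ give a splitting $V=\bigoplus L_j$. Functions on $Y^\circ$ act diagonally on $V|_{X^\circ}$.

**Definition.** A metric $H$ on $V|_{X^\circ}$ is **decoupled** if locally $H=\bigoplus h_j$, each $R_j=R_{h_j}$ vanishes on the fibres, and $f_*(R_j\wedge\omega_X^d)=\nu\chi$.

Given $b\in Z$ and $\theta\in\mathcal A_b$, choose a small disc $D\ni b$. Choose a smooth metric $\tilde H$ on $V|_{X_{\bar D}}$ that equals $H$ near $\partial X_D$, and put
$$\mathfrak F_b(H,\theta)=\int_{X_D}\operatorname{tr}\big[\theta\,(R_{\tilde H}\wedge\omega_X^d-\nu\mu)\big].$$
This does not depend on the choices (Lemma 5). A decoupled metric is **balanced** if all these numbers vanish. These conditions do not involve $t$.

Let $\Omega$ be the space of holomorphic 1-forms $\alpha$ on $Y^\circ$ such that
$$\sum_{q\in\varphi^{-1}(b)}\operatorname{Res}_q(\theta\alpha)=0\qquad\text{for all }b\in Z,\ \theta\in\mathcal A_b .$$
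Since $\varphi_*\mathcal O_Y/\mathcal A$ has finite length, these forms have poles of bounded order, so $\dim\Omega<\infty$. Let $\mathcal W$ be the finite-dimensional space of real harmonic functions $\gamma$ on $Y^\circ$ with $\partial\gamma\in\Omega$. If $\Sigma$ is smooth, then $\Omega=H^0(Y,K_Y)$ and $\mathcal W$ consists of the locally constant functions.

A family of tensors is **negligible** on an open set if each $C^\ell$ norm on each compact subset is $O(e^{-c/\sqrt t})$ for some $c>0$. These norms use fixed background metrics.

To **normalize** $H_t$ is to replace it on $X^\circ$ by $H_t(e^{-c_t/2}\cdot,e^{-c_t/2}\cdot)$, with $c_t$ real and locally constant on $Y$. For connected $Y$ this is just a rescaling.

### 1.3 Results

**Theorem A.** *Let $H_t$ be HYM metrics on $(V,\omega_t)$, for $t$ in a set accumulating at $0$. (If $Y$ is connected, $V$ is stable for all small $t$, so they exist.) There are a balanced metric $H_\infty$ and a bounded family $\gamma_t\in\mathcal W$ such that, after normalization,*
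$$H_t-e^{\gamma_t}H_\infty\quad\text{is negligible on }X^\circ .$$
*The balanced metrics are exactly the metrics $e^\gamma H_\infty$ with $\gamma\in\mathcal W$. Moreover:*

1. *If $\Sigma$ is smooth, $H_\infty$ is unique up to normalization and one can take $\gamma_t=0$. Thus, for every compact $K\subset X^\circ$ and every $\ell$,*
$$\|H_t-H_\infty\|_{C^\ell(K)}\le Ce^{-c/\sqrt t}.$$
2. *If $\Sigma$ is locally irreducible, one can take $\gamma_t\to0$. Thus $H_t\to H_\infty$ in $C^\infty_{\rm loc}(X^\circ)$.*

Call $V$ a **spectral bundle** if $V=p_*\mathcal N$, where $p:X\times_BY'\to X$ is the projection, $Y'\to B$ is a cover by a smooth connected curve, and $\mathcal N$ is coherent and invertible over $B\setminus S$. Functions on $Y'$ then act on $V$. Since $Y'$ is normal, (H) gives $\Sigma=Y=Y'$. This class contains Fu's bundles and the Friedman–Morgan–Witten bundles [FMW] with smooth connected spectral cover.

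For these bundles we also describe $H_t$ across $Z$. Write $\operatorname{dist}(H,H')=|\log(H^{-1}H')|_H$, and let $\omega_t^{\rm sf}$ be the semi-flat metric defined in §3.

**Theorem B.** *Let $V$ be a spectral bundle, with $H_t$ normalized as in Theorem A(1). For $b\in Z$ and a small disc $D\ni b$, let $G_t$ be the solution of (1.1) on $X_D$ with boundary value $H_\infty$. If $b\notin S$, use $\omega_t^{\rm sf}$ in place of $\omega_t$ in this definition. Then*
$$\sup_{X_D}\operatorname{dist}(G_t,H_t)\le Ce^{-c/\sqrt t},$$
*and $G_t^{-1}H_t-\mathrm{Id}$ is negligible on $X_{D\setminus S}$.*

*If $b\notin S$, then $H_\infty$ has the explicit form (7.2), and $G_t$ is pulled back from a solution of the Hitchin-type equation (7.1) on $D$.*

Patching the metrics $G_t$ to $H_\infty$ with a fixed partition of unity gives the analogue of Fu's approximate metric. It is exponentially close to $H_t$ in $C^0$ on all of $X$, and in every $C^\ell$ away from the singular fibres of $f$. If $S=\emptyset$, the $C^\ell$ estimates are global.

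**Theorem C.** *Suppose $Y$ is connected. There are $C,\kappa_0>0$, independent of $t$, such that the following holds for small $t$. Let $H'$ be any metric on $V$ with $\kappa=\sup_X|K_{H'}|_{H'}\le\kappa_0$, scaled so that $\int_X\log\det(H_t^{-1}H')\,\mu=0$. Then*
$$\sup_X\operatorname{dist}(H_t,H')\le C\kappa .$$

In Fu's notation, Theorem C gives
$$\|H_{0,\epsilon}^{-1}H_{1,\epsilon}-\mathrm{Id}\|_{C^0}\le C\epsilon^{-1}\|\Lambda_{\omega_\epsilon}\Theta(H_{0,\epsilon})\|_{C^0}.$$
With the known bounds on the right-hand side, this yields the $C^0$ estimate assumed in [Fu1] and proved in [FZ].

**What is new.** Compared with [FZ], the exponential estimate now holds for non-flat Ricci-flat metrics with arbitrary singular fibres. It holds in every rank and every fibre dimension. Any ramification is allowed, even over singular fibres. In particular, every elliptic K3 surface is covered. Compared with [DJZ], for a fixed bundle with smooth spectral curve we identify the limit, remove the subsequence, and obtain an exponential rate in every $C^\ell$.

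Varying holomorphic structures are not treated. I do not claim that $\gamma_t$ converges when $\Sigma$ is locally reducible.

**Method.** The proof of Theorem A uses no gluing and no local model near $Z$. The $C^0$ estimate comes from potential theory on $Y$, applied to a fibre integral of the kind that defines Deligne pairings. The limit is identified by an exact conservation law, a localized Futaki-type identity. The decoupling argument in §6 adapts Mochizuki's variant of Simpson's main estimate [Mo]. The use of Dirichlet solutions as local models follows [MS].

## 2. Standard tools

Constants $C,c,N$ are independent of $t$, which is always small. Put $\Delta_t=i\Lambda_{\omega_t}\partial\bar\partial$. Write $\langle u\rangle=t^{-d}f_*(u\,\omega_t^d)$ for the fibre mean. Norms in $L^p$ use $\mu$.

A family is **moderate** if each $C^\ell$ norm on each compact set is $O(t^{-N})$ for some $N$. By interpolation, a moderate family that is locally $O(e^{-c/\sqrt t})$ in $L^1$ is negligible.

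Over a disc $D\Subset B\setminus S$, a holomorphic section gives
$$X_D=(D\times\mathbb C^d)/\Pi(z)\mathbb Z^{2d},$$
with $\Pi$ holomorphic. Write the fibre coordinate as $\xi=\Pi(z)y$ with $y\in\mathbb R^{2d}$. Translations in $y$ define a holomorphic action of $\mathbb T=\mathbb R^{2d}/\mathbb Z^{2d}$. Invariance under $\mathbb T$, and the average $\alpha^{\rm av}$ of a form, do not depend on the choices.

A **rescaled ball** is a ball of fixed radius about the origin in the coordinates $((z-z_0)/\sqrt t,\xi)$. We take the radius large enough that the ball covers every fibre over $|z-z_0|\le\sqrt t$.

**(T1)** Over compact subsets of $B\setminus S$ we have $C^{-1}\hat\omega_t\le\omega_t\le C\hat\omega_t$; see [To2], [GTZ, Lemma 4.1] and [HT]. So $t^{-1}\omega_t$ is uniformly equivalent to the Euclidean metric on rescaled balls. By the local Calabi estimates, all its derivatives are bounded there. In particular $\omega_t$ is moderate.

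**(T2)** The diameter of $(X,\omega_t)$ is bounded [To1, Theorem 3.1]. The eigenvalue bound [LY] and the Green function bound [BM, Theorem 3.2] therefore give
$$\Big\|u-\int u\,\mu\Big\|_{L^2}\le C\big\||du|_{\omega_t}\big\|_{L^2},\qquad \sup_X u\le\int u\,\mu+C\sup_X(-\Delta_tu).$$

**(T3)** Consider a ball with a Kähler metric that is uniformly equivalent to the Euclidean metric and has bounded derivatives. Let $H$ be a metric on the trivial holomorphic bundle, with $C^{-1}\le H\le C$ and with $\Lambda R_H$ a bounded constant multiple of the identity. Then all derivatives of $H$ satisfy uniform interior bounds [BS, Proposition 1], [JW, Theorem C.1].

**(T4)** On a compact connected Kähler manifold with nonempty boundary, the equation $\Lambda R_H=\lambda\,\mathrm{Id}$ has a unique solution with given boundary values [Do]. (A conformal change reduces to $\lambda=0$.)

**(T5)** Let $k=e^s=H^{-1}H'$. Then $\nabla_{H'}-\nabla_H=k^{-1}\partial_Hk$ and $R_{H'}-R_H=i\bar\partial(k^{-1}\partial_Hk)$. Taking traces against $k$ and $s$ gives the usual identities (cf. [UY], [Si]):
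$$\Delta\operatorname{tr}k=|k^{-1/2}\partial_Hk|^2+\operatorname{tr}k(K_H-K_{H'}), \tag{2.1}$$
$$\tfrac12\Delta|s|^2=Q+\operatorname{tr}s(K_H-K_{H'}),\qquad Q=\sum_{i,j}\frac{e^{\lambda_j-\lambda_i}-1}{\lambda_j-\lambda_i}\,|(\partial_Hs)_{ij}|^2 . \tag{2.2}$$
Here the entries are taken in a unitary eigenbasis of $s$, with eigenvalues $\lambda_i$. We have
$$Q\ge\frac{|\partial_Hs|^2}{1+2|s|},\qquad Q\ge\sum_i|(\partial_Hs)_{ii}|^2 .$$
The second bound gives, for every $\delta>0$,
$$\Delta\sqrt{|s|^2+\delta}\ \ge\ -|K_H|_H-|K_{H'}|_{H'} . \tag{2.3}$$
These formulas are pointwise. They hold for any Hermitian metric on the manifold, with $\Delta=i\Lambda\partial\bar\partial$. We use (2.3) with $\delta\to0$.

## 3. The Ricci-flat metrics

**Lemma 1.** *Work over an open subset of $B\setminus S$. Let $R$ be a closed real $(1,1)$-form that vanishes on the fibres.*

*(a) $R$ is invariant.*

*(b) Every closed real $(1,1)$-form $\alpha$ equals $\alpha^{\rm av}+i\partial\bar\partial\psi$ for some $\psi$ with $\psi^{\rm av}=0$.*

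*(c) $f_*(R\wedge\alpha^d)$ is unchanged if we add to $\alpha$ a $(1,1)$-form from the base or a form $i\partial\bar\partial\psi$.*

*Proof.* (a) Let $\mathsf v$ be a generator of the $\mathbb T$-action. Its $(1,0)$-part is holomorphic and vertical. Hence $\iota_{\mathsf v^{1,0}}R$ is $\bar\partial$-closed and has the form $g\,d\bar z$. So $g$ is holomorphic, and therefore constant, on each fibre. It follows that the Lie derivative $d\iota_{\mathsf v}R$ comes from the base. It also has average zero, so it vanishes.

(b) The form $\alpha-\alpha^{\rm av}$ is exact on each fibre. Solve $i\partial\bar\partial\psi=\alpha-\alpha^{\rm av}$ fibrewise, with $\psi^{\rm av}=0$. By (a), $\alpha-\alpha^{\rm av}-i\partial\bar\partial\psi$ is invariant. It has average zero, so it vanishes.

(c) The change has the form $\beta\,f_*(R\wedge\Theta)$ or $i\partial\bar\partial f_*(\psi R\wedge\Theta)$, with $\beta$ a form on the base and $\Theta$ a closed $(d-1,d-1)$-form. Both fibre integrals vanish. ∎

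**Lemma 2.** *Let $D'\Subset D\Subset B\setminus S$ be discs. Let $\Theta$ be a closed real $(d,d)$-form on $X_D$ with $C^{-1}\hat\omega_t^d\le\Theta\le C\hat\omega_t^d$. Suppose that*
$$i\partial\bar\partial u\wedge\Theta\ge-\delta\,t^d\mu,\qquad\delta\ge0 .$$
*Suppose also that on each fibre $u$ has mean $\le0$ for some probability measure bounded by $C$ times Haar measure. Then*
$$\sup_{X_{D'}}u\le C\big(e^{-c/\sqrt t}\|u_+\|_{L^1(X_D)}+\delta\big).$$

*Proof.* We may assume the discs are concentric. On rescaled balls the inequality reads $Lu\ge-Ct\delta$, where $L$ is uniformly elliptic and in divergence form. Put $M(\rho)=\sup_{|z|\le\rho}u_+$. The local maximum estimate [HL, Theorem 4.1] gives
$$M(\rho_0)\le C(t^{-1}\|u_+\|_{L^1}+\delta)$$
for a fixed radius $\rho_0$ between those of $D'$ and $D$.

Fix a large constant $A$ and let $M=M(\rho+A\sqrt t)$. On rescaled balls centred over $|z|\le\rho$, the function $M-u$ is nonnegative and has integral at least $cM$. The weak Harnack inequality [HL, Theorem 4.15] gives $cM\le M-u+Ct\delta$ over $|z|\le\rho$. Hence
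$$M(\rho)\le(1-c)\,M(\rho+A\sqrt t)+Ct\delta .$$
Iterating this about $c'/\sqrt t$ times proves the lemma. ∎

The measure $\mu$ is invariant. Indeed, by Ricci-flatness the logarithm of its density in the coordinates $(z,\xi)$ is pluriharmonic on $X_D$, hence constant on fibres.

Subtract from $\omega_X^{\rm av}$ the unique $(1,1)$-form on $B\setminus S$ for which the difference $\eta$ satisfies $\eta^n=0$. Then $\eta$ is closed, invariant and semipositive of rank $d$, and $\mu=\chi\wedge\eta^d$. Define
$$\omega_t^{\rm sf}=a_t\chi+t\eta .$$

For K3 surfaces with 24 nodal fibres, the next estimate goes back to Gross and Wilson [GW].

**Proposition 3.** *$\omega_t-\omega_t^{\rm sf}$ is negligible on $X_{B\setminus S}$.*

*Proof.* Write $\omega_t=\omega_t^{\rm av}+i\partial\bar\partial\psi_t$ as in Lemma 1(b). By (T1) and fibrewise elliptic estimates, $\psi_t$ is moderate.

For $T\in\mathbb T$, the function $u=T^*\psi_t-\psi_t$ has average zero. Since $T^*\omega_t^n=\omega_t^n$,
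$$i\partial\bar\partial u\wedge\sum_{j=0}^d(T^*\omega_t)^j\wedge\omega_t^{d-j}=0 .$$
Lemma 2, applied to $\pm u$, shows that $u$ is locally exponentially small, uniformly in $T$. Averaging over $T$ gives the same for $\psi_t$. So $\psi_t$ is negligible.

Now $\omega_t^{\rm av}=t\eta+\beta_t$ for a form $\beta_t$ on the base. Its top power $nt^d\beta_t\wedge\eta^d$ differs negligibly from $\omega_t^n=nt^da_t\chi\wedge\eta^d$. Hence $\beta_t-a_t\chi$ is negligible. ∎

## 4. Decoupled metrics and the conservation law

For $i\ne j$, the bundle $L_i\otimes L_j^{-1}$ has no nonzero holomorphic section on any fibre over $B^\circ$. By (T1), every off-diagonal endomorphism $s$ therefore satisfies
$$\int_{X_b}|s|^2\,\eta^d\le Ct\int_{X_b}|\bar\partial s|_{\omega_t}^2\,\eta^d . \tag{4.1}$$
Here the bundle metric is fixed, and $C$ is locally uniform in $b\in B^\circ$.

**Lemma 4.** *If $H$ is decoupled, then*
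$$f_*(R_j\wedge\omega_t^d)=t^d\nu\chi,\qquad R_j\wedge(\omega_t^{\rm sf})^d=t^d\nu\mu,$$
*and $K_H$ is negligible. The other decoupled metrics are the metrics $e^\gamma H$ with $\gamma$ harmonic on $Y^\circ$.*

*Proof.* Lemma 1(b) and (c) give the first identity and the push-forward of the second. Both sides of the second are invariant by Lemma 1(a), so it holds pointwise. Proposition 3 then shows that $K_H$ is negligible. Finally, two fibrewise flat metrics on $L_j$ differ by a function $e^\gamma$ on the base, and this factor changes $f_*(R_j\wedge\omega_X^d)$ by $-i\partial\bar\partial\gamma$. ∎

**Lemma 5.** *Let $H$ be decoupled, let $b\in Z$, and let $\theta\in\mathcal A_b$.*

*(a) $\mathfrak F_b(H,\theta)$ is well defined. For harmonic $\gamma$,*
$$\mathfrak F_b(e^\gamma H,\theta)=\mathfrak F_b(H,\theta)-2\pi\sum_{q\in\varphi^{-1}(b)}\operatorname{Res}_q(\theta\,\partial\gamma).$$

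*(b) Let $\omega=t\omega_X+\beta+i\partial\bar\partial\phi$, with $\beta$ a smooth $(1,1)$-form on $\bar D$ and $\phi$ smooth on $X_{\bar D}$. Then*
$$t^d\,\mathfrak F_b(H,\theta)=\int_{X_D}\operatorname{tr}\big[\theta(R_{\tilde H}\wedge\omega^d-t^d\nu\mu)\big].$$

*(c) (Conservation law.) Let $H_t$ solve (1.1) on $X$. The forms*
$$t^{-d}f_*\big(\operatorname{tr}[e_j(\nabla_{H_t}-\nabla_H)]\wedge\omega_t^d\big),\qquad j=1,\dots,r,$$
*are the branches of a holomorphic 1-form $\alpha_t$ on $Y^\circ$. For every $t$,*
$$2\pi\sum_{q\in\varphi^{-1}(b)}\operatorname{Res}_q(\theta\alpha_t)=\mathfrak F_b(H,\theta). \tag{4.2}$$

Parts (a) and (b) only require $H$ and $\gamma$ to be defined over a punctured neighbourhood of $b$.

*Proof.* Over $B^\circ$ write $\theta=\sum\theta_j(z)e_j$. Since $\theta$ is holomorphic, any two metrics $H_1,H_2$ satisfy
$$\operatorname{tr}\theta(R_{H_2}-R_{H_1})=i\bar\partial\operatorname{tr}\theta(\nabla_{H_2}-\nabla_{H_1}). \tag{4.3}$$

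(a) Stokes' theorem and (4.3) give independence of $\tilde H$ and the transformation rule. Where $\tilde H=H$, the integrand has zero push-forward to the base. This gives independence of $D$.

(b) The form $\tau=\operatorname{tr}(\theta R_{\tilde H})$ is $\bar\partial$-closed. Write
$$\omega^d=t^d\omega_X^d+d\,t^{d-1}\beta\wedge\omega_X^{d-1}+i\partial\bar\partial\phi\wedge\Theta$$
with $\Theta$ closed. On a general fibre $V$ has a flat metric, so $\tau$ is $\bar\partial$-exact there by (4.3). Hence the second term contributes nothing. For the third term, Stokes' theorem gives
$$\int_{X_D}\tau\wedge i\partial\bar\partial\phi\wedge\Theta=-i\int_{\partial X_D}\tau\wedge\partial\phi\wedge\Theta=-i\oint_{\partial D}\sum_j\theta_j\,\partial f_*(\phi R_j\wedge\Theta).$$
This is zero because $R_j$ vanishes on the fibres.

(c) By (4.3), (1.1) and Lemma 4, we have $i\bar\partial\alpha_t=\nu\chi-\nu\chi=0$. By (b) with $\omega=\omega_t$, followed by (1.1) and (4.3),
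$$t^d\mathfrak F_b(H,\theta)=\int_{X_D}\operatorname{tr}\theta(R_{\tilde H}-R_{H_t})\wedge\omega_t^d=-it^d\oint_{\partial D}\sum_j\theta_j\alpha_{t,j}.$$
This is (4.2). ∎

Normalizing $H_t$ conjugates its connection by a diagonal $\nabla_H$-parallel automorphism. It therefore does not change $\alpha_t$.

The next lemma is the usual adiabatic argument, cf. [FMW].

**Lemma 6.** *If $Y$ is connected, then $V$ is $\omega_t$-stable for small $t$.*

*Proof.* Let $\mathcal F\subset V$ be saturated of rank $r'$, with $0<r'<r$. Over a disc in $B^\circ$, the map $\det\mathcal F\to\Lambda^{r'}V$ has components $s_I:\det\mathcal F\to\bigotimes_{j\in I}L_j$. The degree of $\mathcal F$ on a general fibre is minus the volume of the zero divisor of any nonzero $s_I$ on that fibre. Using one fixed disc and Lelong's lower bound for volumes, we see that this degree is either $0$ or at most $-\delta$. Here $\delta>0$ does not depend on $\mathcal F$.

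Suppose it is $0$. By polystability, $\mathcal F$ restricts on a general fibre to a direct summand, hence to a sum of some of the $L_j$. So over each disc exactly one $s_I$ is not identically zero. The corresponding sheets form a proper open and closed subset of $Y^\circ$, which is impossible.

The Chern–Weil formula gives $c_1(\mathcal F)\cdot[\omega_X]^d\le C$, uniformly in $\mathcal F$. Hence
$$c_1(\mathcal F)\cdot[\omega_t]^d\le-ct^{d-1}+Ct^d,$$
whereas $c_1(V)\cdot[\omega_t]^d=O(t^d)$. ∎

The HYM metrics then exist by [UY].

## 5. The uniform $C^0$ estimate

**Proposition 7.** *Decoupled metrics exist. One can normalize $H_t$ so that, for every decoupled metric $H$, we have $C^{-1}H\le H_t\le CH$ on compact subsets of $X^\circ$.*

*Proof.* **Step 1: a potential on $Y$.** In $\mathbb P(V)\times Y$ consider the analytic set of pairs $([v],q)$ such that $v\in V_x$, $f(x)=\varphi(q)$, and $\theta v=\theta(q)v$ for all $\theta\in\mathcal A_{\varphi(q)}$. Over $B^\circ$ it is $X^\circ\times_BY^\circ$.

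Resolve the singularities of the closure of this part. We obtain a compact Kähler manifold $\hat X$, possibly disconnected, with a map to $X$ and a map $\hat f:\hat X\to Y$. The tautological line bundle $\mathcal L$ is a subbundle of the pull-back of $V$. On the $j$-th sheet it is $L_j$.

Fix a smooth metric $h_0$ on $\mathcal L$, with curvature $R_0$. Write $H_t|_{\mathcal L}=h_0e^{v_t}$, where $v_t$ is smooth on $\hat X$. Curvature decreases in subbundles, so (1.1) gives
$$i\partial\bar\partial v_t\wedge\omega_t^d\ \ge\ R_0\wedge\omega_t^d-t^d\nu\mu\qquad\text{on }\hat X. \tag{5.1}$$

Let $\Theta_t=\sum_{j=0}^{d-1}\omega_t^j\wedge\hat\omega_t^{d-1-j}$, so that $\omega_t^d-\hat\omega_t^d=i\partial\bar\partial\phi_t\wedge\Theta_t$. Define an $L^1$ function and a finite signed measure on $Y$ by
$$g_t=t^{-d}\hat f_*\big(v_t\,\omega_t^d-\phi_tR_0\wedge\Theta_t\big),\qquad \sigma=\hat f_*\big(R_0\wedge\omega_X^d-\nu\mu\big).$$
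Since $\mathcal L$ has degree zero on general fibres, $\hat f_*(R_0\wedge\hat\omega_t^d)=t^d\hat f_*(R_0\wedge\omega_X^d)$. Pushing (5.1) forward as an inequality of currents gives
$$i\partial\bar\partial g_t\ge\sigma\qquad\text{on all of }Y. \tag{5.2}$$

The measure $\sigma$ does not depend on $t$. Hence $i\partial\bar\partial g_t$ has bounded total variation. Let $c_t$ be the locally constant function given by the means of $g_t$ on the components of $Y$, for a fixed area form. Then

$$\{g_t-c_t\}\ \text{ is relatively compact in }L^1(Y). \tag{5.3}$$

Now let $h=h_0e^v$ be a fibrewise flat metric on $\mathcal L$ over $Y^\circ$, and put $g=\hat f_*(v\,\omega_X^d)$. Every smooth function $g$ on $Y^\circ$ arises from exactly one such $h$. The induced diagonal metric $H$ on $V|_{X^\circ}$ is decoupled exactly when $i\partial\bar\partial g=\sigma$ on $Y^\circ$. This equation is solvable because $Y^\circ$ has no compact component. So decoupled metrics exist.

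Fix one, $H$, and write $g(H)$ for its function $g$. Note that $g(e^\gamma H)=g(H)+\gamma$. On fibres we have $i\partial\bar\partial v=R_0$. Integration by parts along the fibres therefore gives
$$\hat f_*(v\,\omega_t^d)=t^dg(H)+\hat f_*(\phi_tR_0\wedge\Theta_t).$$

Normalize $H_t$ by $c_t$, and put $k_t=H^{-1}H_t$ and $u_t=v_t-v-c_t$. The diagonal entries of $k_t$ are the branches of $e^{u_t}$. The last formula gives
$$w_t:=\langle u_t\rangle=g_t-c_t-g(H). \tag{5.4}$$
By (5.2) and (5.3), $w_t$ is subharmonic and bounded in $L^1_{\rm loc}(Y^\circ)$. Hence it is locally uniformly bounded above.

**Step 2: a polynomial bound for $u_t$.** Let $\omega_{\hat X}$ be a Kähler form on $\hat X$. The right side of (5.1) is at least $-C\omega_{\hat X}\wedge\omega_t^d-C\mu$, which has bounded integral for cohomological reasons. The left side has integral zero. Hence
$$\int_{\hat X}|i\partial\bar\partial v_t\wedge\omega_t^d|\le C .$$

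Let $\Gamma(x)=\int_0^x(1+|x'|)^{-\frac12-\frac1{2n}}dx'$. The function $(\Gamma')^2$ has a bounded primitive. Multiply $i\partial\bar\partial v_t\wedge\omega_t^d$ by this primitive, evaluated at $v_t-a$, and integrate by parts. For every constant $a$ we get
$$\int_{\hat X}i\partial\Gamma(v_t-a)\wedge\bar\partial\Gamma(v_t-a)\wedge\omega_t^d\le C .$$

Let $U\Subset Y^\circ$ be a connected smooth domain, and put $O=\hat f^{-1}(U)$. Choose $a$ so that $\Gamma(v_t-a)$ has mean zero on $O$. On $O$ we have $\omega_t\ge ct\,\omega_X$. The Sobolev–Poincaré inequality for the fixed metric $\omega_X$ gives
$$\|\Gamma(v_t-a)\|_{L^{2n/(n-1)}(O)}\le Ct^{-d/2}.$$
Since $|\Gamma(x)|^{2n/(n-1)}\ge c|x|-C$, we obtain $\|u_t-a'\|_{L^1(O)}\le Ct^{-N}$ for some constant $a'$. Taking fibre means and using the $L^1$ bound on $w_t$ gives $|a'|\le Ct^{-N}$. Thus
$$\|u_t\|_{L^1(O)}\le Ct^{-N}.$$

**Step 3: the upper bound.** By (5.1) and Lemma 4, locally $\Delta_tu_t\ge-Ce^{-c/\sqrt t}$. Apply Lemma 2 on each sheet to $u_t-C$, where $C$ is a local upper bound for $w_t$. By Step 2, $u_t$ is locally uniformly bounded above. Since $k_t$ is positive definite, $k_t\le C$ locally.

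The fibre mean of $u_t$ is bounded in $L^1_{\rm loc}$. Together with the upper bound, this shows that $u_t$ is bounded in $L^1_{\rm loc}$.

**Step 4: the lower bound.** Take discs $D'\Subset D\Subset D''\Subset B^\circ$. Multiply (2.1) by a cutoff function from the base and integrate. The cutoff has bounded Laplacian by (T1), and $k_t\le C$. Hence
$$\int_{X_D}|\bar\partial k_t|_{\omega_t}^2\,\mu\le C .$$
By (4.1), the off-diagonal part of $k_t$ is $O(\sqrt t)$ in $L^2(X_D)$. By Step 3 and Chebyshev's inequality, there is a point $x_t\in X_{D'}$ at which all diagonal entries are at least $c$ and all other entries are $O(\sqrt t)$. So $\det k_t(x_t)\ge c'$.

Choose $C$ so that $\vartheta=C-\log\det k_t\ge0$ on $X_{D''}$. By Lemma 4, $\Delta_t\vartheta$ is negligible and $\langle\vartheta\rangle$ is harmonic. Put $M=\inf_D\langle\vartheta\rangle$. Lemma 2, applied to $M-\vartheta$, gives
$$M-\vartheta(x_t)\le Ce^{-c/\sqrt t}M+1 .$$
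Hence $M\le C$. Harnack's inequality on $D''$ now gives $\langle\vartheta\rangle\le C$ on $D$. Lemma 2, applied to $\vartheta-C$, bounds $\vartheta$ on $X_{D'}$.

Thus $\det k_t\ge c$ and $k_t\le C$ on $X_{D'}$. This proves the proposition. ∎

## 6. Proof of Theorem A

Keep the notation of §5. By Proposition 7 and (T3) on rescaled balls, $H_t$ and $H_t^{-1}$ are moderate on $X^\circ$.

**Step 1: the splitting is almost orthogonal.** Let $e=e_j$, and let $e^\dagger$ be its $H_t$-adjoint. In a suitable unitary basis,
$$e=\begin{pmatrix}1&x\\0&0\end{pmatrix},\qquad [e,e^\dagger]=\begin{pmatrix}|x|^2&-x\\-x^*&-x^*x\end{pmatrix}.$$
Hence
$$P:=|e|^2_{H_t}-1=\tfrac12|e-e^\dagger|_{H_t}^2\le|[e,e^\dagger]|_{H_t}^2 .$$

The commutator $[e,e^\dagger]$ is off-diagonal for the splitting $\bigoplus L_i$, and $\bar\partial[e,e^\dagger]=[e,\bar\partial e^\dagger]$. Since $e$ is holomorphic and $H_t$ is HYM, Bochner's formula gives $\Delta_tP=|\bar\partial e^\dagger|^2$. By (4.1) and Proposition 7,
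$$i\partial\bar\partial\langle P\rangle=a_tf_*(\Delta_tP\;\mu)\ge\frac ct\,\langle P\rangle\,\chi .$$

The function $\langle P\rangle$ is locally bounded. On a small square centred at any point, compare it with a multiple of
$$\cosh(c'\operatorname{Re}z/\sqrt t)+\cosh(c'\operatorname{Im}z/\sqrt t).$$
This shows that $\langle P\rangle$ is locally exponentially small. So $e-e^\dagger$ is negligible. It follows that $\nabla_{H_t}e_j$ and the off-diagonal entries of $k_t$ are negligible.

**Step 2: the diagonal entries are almost constant on fibres.** The second fundamental form of $L_j$ is now negligible, so $\Delta_tu_t$ is negligible. By Proposition 3, so is $\Delta^{\rm sf}_tu_t$, where $\Delta_t^{\rm sf}$ is the Laplacian of $\omega_t^{\rm sf}$.

This operator commutes with averaging. Lemma 2, applied to $\pm(u_t-u_t^{\rm av})$ with $\Theta=(\omega_t^{\rm sf})^d$, shows that $u_t-u_t^{\rm av}$ is negligible. Hence $u_t-w_t$ is negligible. We conclude that $w_t$ is locally bounded and that
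$$H_t-e^{w_t}H,\qquad i\partial\bar\partial w_t,\qquad \alpha_t-\partial w_t\qquad\text{are negligible.} \tag{6.1}$$
The last assertion uses $\nabla_{H_t}-\nabla_H=k_t^{-1}\partial_Hk_t$.

**Step 3: a balanced metric.** By (6.1), along a subsequence $w_t$ converges in $C^\infty_{\rm loc}(Y^\circ)$ to a harmonic function $w$, and $\alpha_t\to\partial w$. Pass to the limit in (4.2), computing the residues on fixed circles. By Lemma 5(a), $H_\infty:=e^wH$ is balanced.

Lemmas 4 and 5(a) show that the balanced metrics are exactly the $e^\gamma H_\infty$ with $\gamma\in\mathcal W$. By (5.3) and (5.4), $g(H_\infty)$ is an $L^1(Y)$ limit point of $g_t-c_t$.

**Step 4: the whole family.** The normalization $c_t$ does not depend on $H$. So we may repeat Steps 1 and 2, for all $t$, with $H=H_\infty$. Then (4.2) says exactly that $\alpha_t\in\Omega$.

Consider the real linear map
$$\Omega\to H^1(Y^\circ,\mathbb R),\qquad\alpha\mapsto[2\operatorname{Re}\alpha].$$
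Both spaces are finite-dimensional, and the kernel is $\partial\mathcal W$. By (6.1), $2\operatorname{Re}\alpha_t-dw_t$ is negligible. So the image of $\alpha_t$ is exponentially small.

Hence there are $\gamma_t\in\mathcal W$ for which $\alpha_t-\partial\gamma_t$ is negligible. Then $d(w_t-\gamma_t)$ is negligible. After adding locally constant functions to $\gamma_t$, the difference $w_t-\gamma_t$ is negligible too. Thus $\gamma_t$ is bounded in $\mathcal W$, and $H_t-e^{\gamma_t}H_\infty$ is negligible.

If $\Sigma$ is smooth, $\gamma_t$ is locally constant and can be absorbed into the normalization. This proves (1).

**Step 5: locally irreducible $\Sigma$.** Let $\gamma$ be a limit point of $\gamma_t$. By (5.3) and (5.4), both $g(H_\infty)$ and $g(H_\infty)+\gamma$ are $L^1(Y)$ limit points of $g_t-c_t$. So $\gamma\in L^1(Y)$, and it has mean zero on each component. By (5.2), $i\partial\bar\partial\gamma$ is a signed measure. It is supported on the finite set $Y\setminus Y^\circ$. Hence $\partial\gamma$ has at most simple poles.

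Since $Y\to\Sigma$ is bijective, for each $q\in\varphi^{-1}(b)$ the algebra $\mathcal A_b$ contains the idempotent equal to $1$ near $q$ and to $0$ near the other points over $b$. As $\partial\gamma\in\Omega$, each of its residues vanishes. So $\gamma$ is harmonic on $Y$, and therefore zero. This proves (2). ∎

## 7. Proof of Theorem B

The metrics $G_t$ exist by (T4).

Suppose first that $b\in S$. By (2.3), $\operatorname{dist}(G_t,H_t)$ is subharmonic on $X_D$. By Theorem A it is exponentially small on the boundary, hence everywhere. Then (T3) and interpolation give the derivative estimates over $D\setminus\{b\}$.

From now on $b\notin S$. Write $D=\{|z|<1\}$, with $b$ at $z=0$.

**Step 1: reduction to the disc.** The kernel of $\eta$ is an invariant integrable field of complex lines, transverse to the fibres. Take one of its leaves as the zero section. The leaves are then the sets $y=\text{const}$, and they are $\omega_t^{\rm sf}$-orthogonal to the fibres. The metric coefficients do not depend on $y$. So, for $\omega_t^{\rm sf}$,
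$$\Lambda(dz\wedge\bar\partial y_j)=0,\qquad \Lambda\,\partial\bar\partial y_j=0 .$$

The set $\tilde D=\varphi^{-1}(D)$ is a union of discs, on each of which $z=\zeta^m$ for some $m$. The bundle $\mathcal N$ is topologically trivial over $\tilde D$. The classes of the forms $\bar\partial y_j$ generate the first direct image of $\mathcal O$ on the Stein space $\tilde D$. By the exponential sequence, $\mathcal N$ is therefore the trivial smooth line bundle with operator $\bar\partial+\sum_jA_j\bar\partial y_j$, where the $A_j$ are holomorphic functions on $\tilde D$. After shrinking $D$, we may assume that all these data extend past the boundary.

Let $E=\varphi_*\mathcal O_{\tilde D}$, and regard the $A_j$ as commuting endomorphisms of $E$. Then
$$V|_{X_D}\cong\Big(f^*E,\ \bar\partial+\sum_jA_j\bar\partial y_j\Big).$$
Indeed, on both sides the local holomorphic sections are obtained by applying $\exp(-\sum y_jA_j)$ to holomorphic sections of $f^*E$.

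For a metric $h$ on $E$, the Chern connection of $f^*h$ on $V$ is $\nabla_h+\sum(A_j\bar\partial y_j-A_j^\dagger\partial y_j)$. Let $\eta^{jk}(z)$ be the inner product of $\bar\partial y_j$ and $\bar\partial y_k$ for the metric $\eta|_{X_z}$. The two identities above turn (1.1), for $\omega_t^{\rm sf}$ and $f^*h$, into
$$R_h+\frac{a_t}t\sum_{j,k}\eta^{jk}[A_j,A_k^\dagger]\,\chi=\nu\chi . \tag{7.1}$$

**Step 2: the limit metric.** Choose $\rho$ on $\bar D$ with $i\partial\bar\partial\rho=\nu\chi$. Define a metric on $E$ over $D\setminus\{0\}$ by
$$|s|^2(z)=e^{-\rho(z)}\sum_{\zeta\in\varphi^{-1}(z)}|\zeta|^{1-m}\,|s(\zeta)|^2 . \tag{7.2}$$
Here $m$ is the ramification index of the disc containing $\zeta$. The pull-back of this metric is diagonal, fibrewise flat and satisfies (7.1). By Lemma 1 it is decoupled.

We check that it is balanced at $b$. Use Lemma 5(b) with $\omega=\omega_t^{\rm sf}$ and $\tilde H=f^*\tilde h$. Since $\operatorname{tr}\theta[A_j,A_k^\dagger]=0$,
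$$\mathfrak F_b=\int_D\operatorname{tr}\theta\,(R_{\tilde h}-\nu\chi).$$
On each summand of $E$, in the basis $1,\zeta,\dots,\zeta^{m-1}$, the metric (7.2) is
$$me^{-\rho}\operatorname{diag}\big(|z|^{(2j+1-m)/m}\big)_{0\le j<m}.$$
By Stokes' theorem, this summand contributes a multiple of $\sum_j(2j+1-m)\,\theta_{jj}(0)$. The diagonal entries $\theta_{jj}$ of a multiplication operator are all equal, so the sum vanishes.

By Lemmas 4 and 5(a), $H_\infty$ differs from (7.2) by a factor $e^\gamma$ with $\gamma$ harmonic on all of $\tilde D$. A change of the trivialization of $\mathcal N$ absorbs this factor. So $H_\infty$ is given by (7.2).

In particular the boundary data are $\mathbb T$-invariant. By uniqueness in (T4), $G_t=f^*h_t$, where $h_t$ solves (7.1).

**Step 3: $G_t$ is moderate.** The $A_j$ are holomorphic endomorphisms of $V$. So $|A_j|^2_{h_t}$ is subharmonic, and is bounded by its fixed boundary values. Then (7.1) gives $|R_{h_t}|_{h_t}\le C/t$.

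By Lemma 4 and (2.3), $\operatorname{dist}(G_t,H_\infty)$ is subharmonic on $D\setminus\{0\}$. It vanishes on $\partial D$. By (7.2) it is at most $N\log(1/|z|)+C_t$, with $N$ independent of $t$. The maximum principle removes the constant $C_t$.

Let $h^0$ be a fixed flat metric on $E$. It follows that
$$\operatorname{dist}(h_t,h^0)\le C\log(1/t)$$
for $|z|\ge\sqrt t$. By (2.3) on $D$, the Euclidean Laplacian of this distance is at least $-C/t$. So the same bound holds for $|z|\le\sqrt t$.

On any disc of radius $O(\sqrt t)$ in $D$, let $h^\flat$ be the flat metric with the same boundary values as $h_t$, given by (T4). By (2.3), $\operatorname{dist}(h_t,h^\flat)\le C$. Take a parallel unitary frame for $h^\flat$; it is holomorphic. Its matrix in a fixed frame, and the inverse matrix, are $O(t^{-N})$. By Cauchy's estimates, their derivatives are polynomially bounded on the concentric disc of half the radius.

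Apply $\exp(-\sum y_jA_j)$ to this frame. Since $|A_j|_{h_t}\le C$, we obtain holomorphic frames of $V$ on rescaled balls in which $C^{-1}\le G_t\le C$. By (T3), $G_t$ and $G_t^{-1}$ are moderate on $X_D$.

**Step 4: comparison.** Take a cutoff function $\varrho\in C_c^\infty(D)$ with $0\le\varrho\le1$ and $\varrho=1$ near $0$. Consider the Hermitian metric
$$\omega'=\varrho\,\omega_t+(1-\varrho)\,\omega_t^{\rm sf}.$$
Both $G_t$ and $H_t$ satisfy $\Lambda_{\omega'}R=\nu/a_t+O(e^{-c/\sqrt t})$ uniformly on $X_D$. For $G_t$ this follows from Proposition 3 and Step 3. For $H_t$ it follows from Proposition 3 and Theorem A.

Their boundary values are exponentially close, and $\Delta_{\omega'}|z|^2\ge c$. So (2.3) and the maximum principle give
$$\sup_{X_D}\operatorname{dist}(G_t,H_t)\le Ce^{-c/\sqrt t}.$$
Hence $H_t$ is also uniformly equivalent to the identity in the frames of Step 3. By (T3) it is moderate on $X_D$. Interpolation shows that $G_t^{-1}H_t-\mathrm{Id}$ is negligible on $X_D$. ∎

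## 8. Proof of Theorem C

Use the norms defined by $H_t$, $\omega_t$ and $\mu$, and write $\nabla=\nabla_{H_t}$. We first prove a uniform spectral gap for endomorphisms $s$ of $V$:
$$\|s\|_{L^2}\le C\|\nabla s\|_{L^2}\qquad\text{whenever }\int_X\operatorname{tr}s\;\mu=0. \tag{8.1}$$

Choose a smooth domain $U\Subset B^\circ$ with $\varphi^{-1}(U)$ connected. By Proposition 7 and (4.1), the off-diagonal part of $s$ has $L^2(X_U)$ norm at most $C\sqrt t\,\|\nabla s\|_{L^2}$.

The diagonal entries $\operatorname{tr}(e_js)$ form a single function on the connected manifold $X_U\times_B\varphi^{-1}(U)$. By §6, $\nabla e_j$ is negligible, and $\omega_t\le C\omega_X$ on $X_U$. So the $\omega_X$-gradient of this function is at most $C|\nabla s|+o(1)|s|$. The Poincaré inequality for the fixed metric $\omega_X$ gives a constant $a\in\mathbb C$ with
$$\|s-a\,\mathrm{Id}\|_{L^2(X_U)}\le C\|\nabla s\|_{L^2}+o(1)\|s\|_{L^2}.$$

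Apply the Poincaré inequality of (T2) to $|s-a\,\mathrm{Id}|$. By Kato's inequality, and since $\mu(X_U)>0$ is fixed, the same bound holds for $\|s-a\,\mathrm{Id}\|_{L^2(X)}$. The trace condition gives $\|s\|_{L^2}\le\|s-a\,\mathrm{Id}\|_{L^2}$. This proves (8.1).

Now let $s=\log(H_t^{-1}H')$ and $M=\sup_X|s|$. Since $s$ is self-adjoint, $|\nabla s|^2=2|\partial_{H_t}s|^2$. Integrating (2.2) and using (8.1) gives
$$\frac{\|s\|_{L^2}^2}{C(1+2M)}\le\int_XQ\,\mu\le\kappa\,\|s\|_{L^2}.$$
By (2.3) and (T2), $M\le\|s\|_{L^2}+C\kappa$. Hence $M\le C_1\kappa(1+M)$, with $C_1$ independent of $t$. If $\kappa\le1/(2C_1)$, then $M\le2C_1\kappa$. ∎
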